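# Existence and stability of parity solitons in nonresonantly pumped condensate channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that parity solitons, so far known from simulations, are stable solutions of the two-dimensional equation for a nonresonantly pumped polariton condensate. The channel is formed by two well-separated pump stripes operated near threshold, without external trapping. For any repulsive interaction, saturation rate and pump blueshift, and any $N\geq1$, a suitable closed channel carries $N$ equidistant solitons on an even or an odd background. These states attract all nearby initial conditions exponentially, up to a translation and a global phase. We obtain their profile, width and topological charge. Their velocity is quantized and cannot vanish for odd $N$.

## I. INTRODUCTION

A soliton in a conservative fluid can often be shown to be stable because it minimizes an energy under a constraint. This argument is unavailable in driven-dissipative systems, which conserve neither energy nor particle number. Nonresonantly pumped exciton-polariton condensates [1,2] are a standard example, and ordinary dark solitons relax in them [3].

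Sigurdsson, Liew and Shelykh [4] found in simulations that a mirror-symmetric pump channel can carry defects that do not relax. Each is a short segment whose transverse parity is opposite to that of the background. These *parity solitons* repel one another and circulate in closed channels at equal distances. Their existence and stability were inferred numerically, and the analytical part of Ref. [4] concerns states that are uniform along the channel. The related parity transitions were pursued in Ref. [5].

The closest other objects are Josephson vortices, which are kinks in the relative phase of two parallel condensates [6]. They have been observed in a polariton fluid with an imposed phase twist [7]. Muñoz Mateo, Rubo and Toikka [8] simulated long polariton junctions and described two parallel pump stripes by equations with a complex coupling. Chestnov *et al.* [9] studied stable Josephson vortices between concentric rings with different winding numbers. The two-stripe geometry and the kink picture used below are thus known, but to our knowledge these treatments rest on simulations and reduced models. Rigorous constructions of related travelling waves concern the conservative equation in a strip [10].

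In this paper we prove existence and nonlinear asymptotic stability of parity solitons in the full model of Ref. [4], retaining all transverse modes and adding no diffusion. The key observation is that the phase dynamics of the channel has a Lyapunov functional at one value of the coupling phase. This value recurs periodically as the stripes are moved apart. We then show that the resulting stability survives in the two-dimensional equation.

## II. THEORY

In units with $\hbar/2m=1$, the order parameter obeys

$$
\partial_t\Psi=i\nabla^2\Psi+\big[(1-ig_P)Pf(x)-\Gamma\big]\Psi-(R+i\alpha)|\Psi|^2\Psi. \tag{1}
$$

Here $P$ is the pump intensity, $g_P\in\mathbb R$ the blueshift coefficient, $\Gamma>0$ the decay rate, $R>0$ the saturation rate and $\alpha>0$ the interaction strength. The channel is unbounded in $x$ and periodic in $y$ with length $L$. We take

$$
f(x)=h(x-d/2)+h(-x-d/2), \tag{2}
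$$

where $h\geq0$ is bounded and has compact support.

A single stripe has the linear operator $H(P)=i\partial_x^2+(1-ig_P)Ph-\Gamma$. We require an ordinary single-mode threshold.

**Condition A.** At some $P_0>0$, the only spectrum of $H(P_0)$ in $\operatorname{Re}z\geq0$ is an algebraically simple, purely imaginary eigenvalue $\Lambda_0$. Its continuation satisfies $\operatorname{Re}\Lambda'(P_0)>0$. Its eigenfunction $\psi$ can be normalized so that

$$
(R+i\alpha)\frac{\int|\psi|^2\psi^2\,dx}{\int\psi^2\,dx}=1+iD,\qquad D>0. \tag{3}
$$

Appendix B shows that every sufficiently wide flat-top stripe satisfies Condition A, with $D\to\alpha/R$ as the width grows.

Write $\Lambda_0=is_0^2-\Gamma$ with $\operatorname{Re}s_0>0$. To the left of the stripe, $\psi=b_0e^{s_0x}$ with $b_0\neq0$. Let $H_d$ be the operator $H$ with $h$ replaced by $f$.

**Lemma 1.** Let $d\to\infty$ with $P-P_0=O(e^{-d\operatorname{Re}s_0})$. Then $H_d$ has an even and an odd eigenfunction,

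$$
\psi_\pm=[\psi(x-d/2)\pm\psi(-x-d/2)]/\sqrt2+o(1)\quad\text{in }H^2(\mathbb R),
$$

with simple eigenvalues

$$
\Lambda_\pm=\Lambda(P)\pm\Delta_d[1+o(1)],\qquad \Delta_d=\frac{2is_0b_0^2}{\int\psi^2dx}\,e^{-s_0d}. \tag{4}
$$

Let $Q$ be the spectral projection onto the rest of the spectrum. For some $\eta>0$, $(H_d-z)^{-1}Q$ is bounded on $H^2(\mathbb R)$, uniformly in large $d$ and in $\operatorname{Re}z\geq-\eta$.

The proof is in Appendix A. With $K_d=(1-iD)\Delta_d$, define

$$
p=\operatorname{sgn}\operatorname{Re}K_d,\qquad \kappa_d=\frac{\operatorname{Im}K_d}{\operatorname{Re}K_d},\qquad \xi=\sqrt{\frac{D}{2|\operatorname{Re}K_d|}}. \tag{5}
$$

The sign $p$ will be the background parity and $\xi$ the soliton width. Since $\operatorname{Im}s_0^2=-\Gamma$, the phase of $K_d$ rotates uniformly with $d$. Hence $\kappa_d$ runs through all real values in each period $\pi/|\operatorname{Im}s_0|$, and $p$ changes sign from one period to the next. Distance-dependent phase locking of this kind is familiar from pump spots [11].

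Given a small $\varepsilon>0$, we fix $P$ near $P_0$ by

$$
\operatorname{Re}\Lambda(P)=\gamma\equiv(\varepsilon\xi)^{-2}.
$$

Put $\psi_{1,2}=(\psi_p\pm\psi_{-p})/\sqrt2$, $T=\gamma t$, $Z=\sqrt\gamma\,y$ and $\mu=\gamma D-\operatorname{Im}\Lambda(P)$, and decompose

$$
\Psi=\sqrt\gamma\,e^{-i\mu t}U,\qquad U=u_1\psi_1+u_2\psi_2+U_\perp,\qquad U_\perp=QU. \tag{6}
$$

As $d\to\infty$ with $\kappa_d=\kappa$, the stripe amplitudes formally obey

$$
\partial_Tu_j=i\partial_Z^2u_j+(1+iD)(1-|u_j|^2)u_j+\varepsilon^2Ju_{\bar j}, \tag{7}
$$

where $\bar j=3-j$ and $(1-iD)J=D(1+i\kappa)/2$.

Next set $u_j=\exp(\varepsilon^2r_j+i\theta_j)$, $Y=\varepsilon Z=y/\xi$ and $\tau=\varepsilon^2T$. Primes denote $\partial_Y$. At leading order $2r_j=-\theta_j''+\operatorname{Re}[Je^{i(\theta_{\bar j}-\theta_j)}]$, and

$$
\partial_\tau\theta_j=D\theta_j''-\theta_j'^2+\tfrac D2\big[\sin(\theta_{\bar j}-\theta_j)+\kappa\cos(\theta_{\bar j}-\theta_j)\big]. \tag{8}
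$$

For $\phi=\theta_1-\theta_2$ and $\sigma=\theta_1+\theta_2$ this becomes

$$
\begin{aligned}
\partial_\tau\phi&=D(\phi''-\sin\phi)-\sigma'\phi',\\
\partial_\tau\sigma&=D(\sigma''+\kappa\cos\phi)-\tfrac12(\sigma'^2+\phi'^2).
\end{aligned} \tag{9}
$$

This is a standard phase reduction [12,13]. Neither Eq. (7) nor Eq. (9) is assumed in the theorem below. Appendices C and D control both reductions for the states we construct.

## III. PARITY SOLITONS

Fix an integer $N\geq1$ and a spacing $\ell>0$. A *lattice* is a solution $(\phi(Y),\sigma(Y)-2\Omega\tau)$ of Eq. (9) with the following symmetries:

- $\phi$ is odd, $\phi'>0$, and $\phi(Y+\ell)=\phi(Y)+2\pi$.
- $\sigma$ is even and $\ell$-periodic.

Its linearization on the ring of length $N\ell$ has the zero modes $(0,1)$ and $(\phi',\sigma')$. We call $(D,\kappa)$ *admissible* if there is a lattice for which zero has algebraic multiplicity exactly two and all other eigenvalues have negative real part.

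We will need the rotating solution of $\phi_0''=\sin\phi_0$,

$$
\phi_0(Y)=\pi+2\operatorname{am}\!\Big(\frac{Y-\ell/2}{k},k\Big),\qquad 2k\mathbf K(k)=\ell, \tag{10}
$$

where $\operatorname{am}$ is the Jacobi amplitude and $\mathbf K$ the complete elliptic integral of the first kind.

**Proposition 1.** The admissible pairs form an open set. It contains:

1. the whole curve $\kappa=-1/D$, $D>0$, where the lattice is $\phi=\phi_0$, $\sigma=0$;
2. for any $\kappa_*>0$, all pairs with $|\kappa|\leq\kappa_*$ and $D$ sufficiently large.

On the curve $\kappa=-1/D$, moreover, every $H^1$ solution of Eq. (9) in which $\phi$ winds $N$ times around the ring approaches the set where $\phi$ is a translate of $\phi_0$ and $\sigma'$ is constant.

*Proof.* In the symmetry class of lattices only the zero mode $(0,1)$ remains, and it is algebraically simple. Fixing the mean of $\sigma$ and treating $\Omega$ as an unknown makes the linearization invertible. The implicit function theorem therefore continues the lattice to nearby parameters.

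The linearization is a positive multiple of $\partial_Y^2$ plus lower-order terms. Its eigenvalues with $\operatorname{Re}\lambda\geq-1$ thus stay bounded and vary continuously. Two of them are held at zero by symmetry. This proves openness.

For $\kappa=-1/D$, the pair $(\phi_0,0)$ is a lattice because $\phi_0'^2/2+\cos\phi_0$ is constant. Write a perturbation as $(\delta\phi,\delta\sigma)=(\phi_0'a,b)$ and put $W=\phi_0'^2a'$. The eigenvalue problem is

$$
\lambda a=DW'/\phi_0'^2-b',\qquad \lambda b=Db''-W.
$$

Multiply these equations by $-\overline{W'}$ and $-\overline{b''}$, integrate, and add the real parts. The cross terms cancel, leaving

$$
\operatorname{Re}\lambda\int\Big(\frac{|W|^2}{\phi_0'^2}+|b'|^2\Big)=-D\int\Big(\frac{|W'|^2}{\phi_0'^2}+|b''|^2\Big). \tag{11}
$$

If $\operatorname{Re}\lambda\geq0$, then $W$ and $b'$ are constant. Periodicity of $a$ and $b$ forces both to vanish, so the perturbation is a zero mode. Adding a zero mode to the eigenvalue equation only adds constants, which do not affect Eq. (11). Jordan vectors are therefore excluded as well, and part 1 follows.

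For part 2, divide Eq. (9) by $D$ and set $1/D=0$. There is a lattice with $\phi=\phi_0$ and $\sigma''=-\kappa(\cos\phi_0-\langle\cos\phi_0\rangle)$, where brackets denote the mean. Its linearization is triangular, with diagonal entries $\partial_Y^2-\cos\phi_0$ and $\partial_Y^2$. These have the positive null functions $\phi_0'$ and $1$, so each has a simple top eigenvalue zero. The continuation argument applies with $1/D$ as parameter, uniformly for $|\kappa|\leq\kappa_*$.

Finally, let $\mathcal F=\int(\tfrac12\sigma'^2+\tfrac12\phi'^2-\cos\phi)\,dY$. Integration by parts in Eq. (9) gives

$$
\frac{d\mathcal F}{d\tau}=-D\int\big[\sigma''^2+(\phi''-\sin\phi)^2\big]-(1+D\kappa)\int\sigma''\cos\phi. \tag{12}
$$

For $\kappa=-1/D$ this bounds both gradients in $L^2$. The quadratic terms are then bounded in $L^1$. Heat-kernel smoothing gives global existence and precompactness in $H^1$, modulo constants in $\sigma$ and multiples of $2\pi$ in $\phi$.

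By LaSalle's principle, limit points satisfy $\sigma''=0$ and $\phi''=\sin\phi$. The rotation period of a pendulum is strictly monotone in its energy, so winding number $N$ singles out the translates of $\phi_0$. ∎

We now state the result for Eq. (1). Let $X=H^2(\mathbb R/L\mathbb Z;H^2(\mathbb R))$.

**Theorem.** Assume Condition A. Fix $N$, $\ell$ and a compact interval $I$ such that $(D,\kappa)$ is admissible for all $\kappa\in I$. There is $\varepsilon_0>0$, and for each $\varepsilon\in(0,\varepsilon_0)$ a distance $d_0$, such that the following holds.

Let $d\geq d_0$, $\kappa_d\in I$ and $L=N\ell\xi$, and choose $P$ as in Sec. II. For every integer $n\equiv N\pmod2$, Eq. (1) has a solution

$$
\Psi=e^{i(vy/2-\omega t)}\,\Phi(x,y-vt),\qquad v=2\pi n/L, \tag{13}
$$

with real $\omega$ and these properties.

**(a) Parity.** The profile satisfies exactly

$$
\Phi(-x,-y)=p\,\Phi(x,y),\qquad \Phi(x,y+L/N)=-\Phi(x,y). \tag{14}
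$$

**(b) Shape.** With the lattice $(\phi,\sigma)$ evaluated at $y/\xi$,

$$
\Phi=\sqrt{2\gamma}\,\Big\{e^{i\sigma/2}\Big[\psi_p\cos\frac\phi2+i\psi_{-p}\sin\frac\phi2\Big]+O(\varepsilon)\Big\}, \tag{15}
$$

uniformly in $x$ and $y$.

**(c) Stability.** Every initial condition sufficiently close to $\Psi(\cdot,0)$ in $X$ gives a global solution. It converges exponentially in $X$ to a fixed translate and phase rotation of Eq. (13). No symmetry is required of the perturbation.

The proof is completed in Appendices C and D. Combining the theorem with Proposition 1, Eq. (5) and Appendix B removes its hypotheses.

**Corollary.** Let $\alpha,R,\Gamma>0$ and $g_P\in\mathbb R$ be arbitrary, and take a sufficiently wide flat-top stripe. For every $N$ and $\ell$, stable $N$-soliton states exist in an infinite periodic sequence of intervals of $d$, with alternately even and odd background. For sufficiently large $\alpha/R$, these intervals cover any prescribed fraction, less than one, of the large separations.

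Equation (14) shows that the cross sections at $y=jL/N$ have parity exactly $p$, while those halfway between have parity exactly $-p$. For $\kappa=-1/D$, the bracket in Eq. (15) is $-\psi_p\operatorname{sn}+i\psi_{-p}\operatorname{cn}$. At large spacing, near a soliton centred at $y_0$, it tends up to sign to

$$
\psi_p(x)\tanh\frac{y-y_0}{\xi}-i\,\psi_{-p}(x)\operatorname{sech}\frac{y-y_0}{\xi}. \tag{16}
$$

The opposite parity dominates between two domain walls a distance $2\xi\ln(1+\sqrt2)$ apart.

The two stripe amplitudes of Eq. (13) have winding numbers $n_{1,2}=(n\pm N)/2$. The soliton number $N=n_1-n_2$ is therefore a topological charge, which can change only if one of these amplitudes vanishes somewhere. In physical units,

$$
v=\frac{\pi\hbar}{mL}(n_1+n_2). \tag{17}
$$

Thus a train in this family with an odd number of solitons, in particular a single soliton, cannot be at rest.

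All admissible sets contain $\kappa=-1/D$. Applying the theorem with $N\ell$ fixed shows that one channel, at one pump intensity, can support stable states with every $N$ up to any prescribed maximum.

## IV. CONCLUSIONS

We have proved that the model of Ref. [4] has parity solitons that propagate indefinitely and are nonlinearly stable. They occur on either background parity, in any number, and for every ratio $\alpha/R>0$. Their equal spacing is an attracting property, and their velocity is fixed by two winding numbers.

The theorem concerns closed channels of well-separated stripes near threshold, where $P-P_0$ is exponentially small in $d$. The constants $\varepsilon_0$ and $d_0$ are not explicit and depend on $N$ and $\ell$. We have not shown that the strongly pumped defects simulated in Ref. [4] lie on the branches constructed here. Global attraction is established only for the phase equations at $\kappa=-1/D$.

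## APPENDIX A: SPECTRUM OF TWO STRIPES

Write $z=is^2-\Gamma$ with $\operatorname{Re}s>0$. The free resolvent $G=(i\partial_x^2-\Gamma-z)^{-1}$ has kernel $ie^{-s|x-x'|}/2s$, and $\|G\|\leq2/\Gamma$ for $\operatorname{Re}z\geq-\Gamma/2$. The resolvent of $H_d$ is bounded in terms of $G$ and the inverse of

$$
1+(1-ig_P)P\sqrt f\,G\sqrt f. \tag{A1}
$$

The Hilbert–Schmidt norm of $\sqrt fG\sqrt f$ is at most $\|f\|_{L^1}/2|s|$. This controls large $|z|$ uniformly in $d$.

The same bound shows that $H(P_0)$ has finitely many eigenvalues in this half-plane. Choose $\eta<\Gamma/4$ so that $\Lambda_0$ is the only one with $\operatorname{Re}z\geq-2\eta$.

For bounded $z$, the blocks of Eq. (A1) connecting the two stripes are exponentially small in $d$. The diagonal blocks are those of a single stripe. Hence $(H_d-z)^{-1}$ is uniformly bounded on $\operatorname{Re}z\geq-\eta$, $|z-\Lambda_0|\geq\eta$.

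To treat the remaining disc, let $F$ solve $HF=zF$ with $F=e^{-sx}$ to the right of the stripe. To its left,

$$
F=a(s)e^{-sx}+b(s)e^{sx}.
$$

Single-stripe eigenvalues are the zeros of $a$. At such a zero, integrating $\partial_x(F\,\partial_s\partial_xF-\partial_xF\,\partial_sF)=2sF^2$ gives $da/ds=\int F^2dx/b$. This is nonzero because the eigenvalue is simple.

Even and odd states of $H_d$ correspond to $\partial_xF(-d/2)=0$ and $F(-d/2)=0$, that is, to

$$
a(s)=\pm b(s)e^{-sd}.
$$

By Rouché's theorem each equation has exactly one root in the disc. It is shifted from the zero of $a$ by $\pm b^2e^{-s_0d}[1+o(1)]/\int F^2dx$. Since $dz=2is\,ds$, this gives Eq. (4).

The term $ae^{-sx}$ is exponentially small on $x\geq-d/2$, which gives the stated eigenfunctions. In particular $\int\psi_\pm^2dx\neq0$, so the eigenvalues are simple and $Q$ is uniformly bounded. The maximum principle extends the bound on $(H_d-z)^{-1}Q$ into the disc. This operator commutes with $H_d$, whose graph norm is uniformly equivalent to the $H^2$ norm. Lemma 1 follows.

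## APPENDIX B: FLAT-TOP STRIPES

Let $h=1$ for $|x|<w/2$ and $h=0$ otherwise. Take $P$ near $\Gamma$ and put $V=(g_P+i)P$. An eigenfunction equals $\cos qx$ or $\sin qx$ inside the stripe and decays at rate $s$ outside, where

$$
\Lambda=-iq^2+(1-ig_P)P-\Gamma,\qquad s^2+q^2=-V.
$$

Let $\beta$ be the fraction of $\|\psi\|^2$ outside the stripe. Integration by parts gives $q^2=\|\partial_x\psi\|^2/\|\psi\|^2-V\beta$. It follows that $\operatorname{Re}\Lambda=P-\Gamma-P\beta$. Also $\operatorname{Re}s^2\leq|g_P|P$ and $|\operatorname{Im}s^2|\leq P$, so $\operatorname{Re}s$ is bounded above.

Matching at the edge gives $|\psi(w/2)|^2=|q|^2/|V|$. Inside, $|\psi|^2\leq1+|\psi(w/2)|^2$. Therefore

$$
\frac{\beta}{1-\beta}\geq\frac{|q|^2}{w\,(|V|+|q|^2)\operatorname{Re}s}.
$$

Every mode with $\beta=O(w^{-3})$ consequently has $q=O(1/w)$.

For these modes the matching condition is $qw+2\arctan(q/s)=j\pi$ with $j=1,2,\dots$. Here $s=s_*+O(w^{-2})$ and $s_*=\sqrt{-V}$. For each fixed $j$ and large $w$ there is one root, with

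$$
\operatorname{Re}\Lambda_j=P-\Gamma-\frac{4\pi^2j^2}{w^3}\operatorname{Im}\frac1{s_*}+O(w^{-4}).
$$

Since $\operatorname{Im}(1/s_*)>0$, the mode $j=1$ has strictly the largest gain. It reaches threshold at $P_0=\Gamma+O(w^{-3})$.

This mode approaches $\cos(\pi x/w)$, so $\int\psi^2dx\neq0$ and it is simple. Furthermore,

$$
\Lambda'(P)=(1-ig_P)\frac{\int h\psi^2}{\int\psi^2}\to1-ig_P,\qquad \frac{\int|\psi|^2\psi^2}{\int\psi^2}\to\frac34.
$$

After rescaling $\psi$, Condition A holds with $D\to\alpha/R$.

## APPENDIX C: FROM THE PHASES TO THE STRIPE AMPLITUDES

**Proposition 2.** Let $(D,\kappa)$ be admissible. For small $\varepsilon$, locally uniformly in $\kappa$, Eq. (7) has a smooth solution $ue^{-i\Omega\tau}$ with

$$
u_1(-Z)=u_2(Z),\qquad u_j(Z+\ell/\varepsilon)=-u_j(Z),
$$

which is $O(\varepsilon)$-close to the lattice $e^{i\theta_j}$.

Let $\mathcal L_2$ be its linearization in the rotating frame, acting on functions multiplied by $(-1)^N$ under $Z\to Z+N\ell/\varepsilon$. For some $\eta_1>0$, its only spectrum in $\operatorname{Re}\lambda\geq-\eta_1$ is zero, with algebraic multiplicity two. Its resolvent is bounded on $H^2$ in that half-plane outside any neighbourhood of zero.

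*Existence.* Put $u_j=A_je^{i\theta_j}$, $A_j=e^{\varepsilon^2r_j}$, $\nu_j=(1-A_j^2)/\varepsilon^2$ and $E_j=Ju_{\bar j}/u_j$. The exact stationary equations are

$$
\begin{aligned}
\theta_j''+2\varepsilon^2r_j'\theta_j'&=\nu_j+\operatorname{Re}E_j,\\
-\Omega&=\varepsilon^2r_j''+\varepsilon^4r_j'^2-\theta_j'^2+D\nu_j+\operatorname{Im}E_j.
\end{aligned}
$$

Eliminate $\nu_j$ from the second equation and introduce $\chi_j=\theta_j+\varepsilon^2r_j/D$. Then

$$
\begin{aligned}
D\chi_j''-\chi_j'^2+\operatorname{Im}\big[(1-iD)Je^{i(\chi_{\bar j}-\chi_j)}\big]+\Omega&=O(\varepsilon),\\
(2-\varepsilon^2\partial_Y^2/D)\,r_j+\chi_j''-\operatorname{Re}\big[Je^{i(\chi_{\bar j}-\chi_j)}\big]&=O(\varepsilon).
\end{aligned} \tag{C1}
$$

Work in the symmetry class of the lattice. Measure $\chi$ in $H^6$ and $r$ in the norm $\|r\|_{H^4}+\varepsilon\|r'\|_{H^4}$. The right-hand sides contain no second derivatives. On bounded sets their $H^4$ norms and Lipschitz constants are $O(\varepsilon)$.

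The first left-hand side is the stationary form of Eq. (8). With the mean phase fixed, it is locally invertible in $(\chi,\Omega)$, as in Proposition 1. The operator $(2-\varepsilon^2\partial_Y^2/D)^{-1}$ is uniformly bounded from $H^4$ to the norm of $r$.

Solving the first line for $(\chi,\Omega)$ and inserting the result into the second defines a contraction with constant $O(\varepsilon)$. At its fixed point, $\theta$ is $O(\varepsilon)$-close to the lattice in $C^4$, and $r$ is bounded in $C^3$. Smoothness follows from the ordinary differential equation.

*Eigenvalues.* Write the perturbation as $e^{i\theta_j}\zeta_j$. It obeys

$$
\partial_\tau\zeta=i\zeta''-2\theta'\zeta'-2\varepsilon^{-2}(1+iD)\operatorname{Re}\zeta+B\zeta,
$$

where

$$
(B\zeta)_j=[i\Omega-\theta_j''-i\theta_j'^2+(1+iD)\nu_j]\zeta_j+2(1+iD)\nu_j\operatorname{Re}\zeta_j+Je^{i(\theta_{\bar j}-\theta_j)}\zeta_{\bar j}.
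$$

The coefficients of $B$ are uniformly bounded in $C^1$. By stationarity, the square bracket equals $-E_j+O(\varepsilon^2)$.

Put $\zeta=\varepsilon^2a+ib$ and complexify $(a,b)$. The two symmetry modes are $(0,A)$ and $(Ar',A\theta')$. They are uniformly bounded in $C^2$, and their $b$ components converge to the zero modes of Eq. (8).

Suppose that, along a sequence $\varepsilon\to0$, the linearization modulo these two modes has an eigenvalue with $\operatorname{Re}\lambda\geq0$. This includes the possibility of a Jordan vector at zero. Choose the representative whose $b$ is orthogonal to the $b$ components of both symmetry modes. Then

$$
\varepsilon^2\lambda a=-b''-2a-2\varepsilon^2\theta'a'+F_1, \tag{C2}
$$

$$
\lambda b=\varepsilon^2a''-2Da-2\theta'b'+F_2. \tag{C3}
$$

Here $F_{1,2}$ contain the real and imaginary parts of $B\zeta$ and a combination of the symmetry modes.

Let $\|\cdot\|_k$ denote the $H^k$ norm, with $\|\cdot\|=\|\cdot\|_0$, and let $C$ denote constants independent of $\varepsilon$ and $\lambda$. Pairing Eq. (C3) with the $b$ components of the symmetry modes bounds the coefficients of that combination by $C(\|a\|+\|b\|)$. Thus, for $k=0,1$,

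$$
\|F_1\|_k\leq C(\|b\|_k+\varepsilon^2\|a\|_k),\qquad \|F_2\|_k\leq C(\|b\|_k+\varepsilon^2\|a\|_k+\|a\|).
$$

Pair Eq. (C2) with $2Da-\varepsilon^2a''$ and Eq. (C3) with $-b''$, and add the real parts. The leading cross terms cancel, and the terms containing $\lambda$ are nonnegative. Integrating the transport terms by parts gives

$$
4D\|a\|^2+2\varepsilon^2\|a'\|^2\leq C\Big[\varepsilon^2\|a\|^2+\varepsilon^4\|a'\|^2+\|b\|_1\big(\|b\|_1+\|a\|+\varepsilon^2\|a'\|\big)\Big].
$$

Hence $\|a\|+\varepsilon\|a'\|\leq C\|b\|_1$ for small $\varepsilon$. Three further pairings bound $b$ and $\lambda$:

1. Equation (C3) paired with $a$ gives $|\lambda\langle b,a\rangle|\leq C\|b\|_1^2$.
2. Equation (C2) paired with $b$ then gives $\|b'\|^2\leq C\varepsilon^2\|b\|_1^2+C\|b\|_1\|b\|$, so $\|b\|_1\leq C\|b\|$.
3. Equation (C3) paired with $b$ now gives $|\lambda|\leq C$.

Normalize $\|b\|=1$. Along a subsequence, $\lambda$ and the coefficients of the symmetry modes converge, $a$ converges weakly in $L^2$, and $b$ converges weakly in $H^1$ and strongly in $L^2$. Passing to the limit and eliminating $a$ yields

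$$
\lambda b_j=Db_j''-2\theta_j'b_j'+\operatorname{Im}[i(1-iD)E_j]\,(b_{\bar j}-b_j)+\text{zero modes}.
$$

This is the linearization of Eq. (8), with $\operatorname{Re}\lambda\geq0$ and a nonzero $b$ orthogonal to its zero modes. It contradicts admissibility. The argument also allows $\kappa$ to converge along the sequence, which gives local uniformity.

*High frequencies.* Fix $\varepsilon$ and return to the variables $Z,T$. Acting on a perturbation and its conjugate, $\mathcal L_2$ has bounded off-diagonal blocks. Its diagonal blocks are $i\partial_Z^2+M$ and $-i\partial_Z^2+\overline M$, where

$$
M=(1+iD)\operatorname{diag}(1-2|u_j|^2)+O(\varepsilon^2)
$$

has Hermitian part at most $-1/2$.

For $\operatorname{Re}\lambda\geq-1/4$, both diagonal resolvents have $L^2$ norm at most 4. The first is $O(1/|\operatorname{Im}\lambda|)$ as $\operatorname{Im}\lambda\to+\infty$, and the second as $\operatorname{Im}\lambda\to-\infty$. Both are small for large $\operatorname{Re}\lambda$. Taking a Schur complement bounds the full resolvent for all large $|\lambda|$ in this half-plane.

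The resolvent is compact, so only finitely many eigenvalues lie in the half-plane. This gives the gap $\eta_1$. The bounds pass to $H^2$, which is the domain of $\mathcal L_2$. ∎

## APPENDIX D: FROM THE STRIPE AMPLITUDES TO THE FULL EQUATION

Cover $I$ by finitely many intervals on which Proposition 2 applies, and fix a small $\varepsilon$. Let $d\to\infty$ with $\kappa_d\in I$. Then $\gamma$ is comparable to $e^{-d\operatorname{Re}s_0}$, so Lemma 1 applies.

Let $X^k$ be the space of functions that are $H^k$ in $Z$ with values in $H^2(\mathbb R)$ and are multiplied by $(-1)^N$ around the ring. For $k\geq1$ the cubic term is a smooth map on $X^k$, with bounds independent of $d$.

By Eqs. (3)–(5), Eq. (1) is exactly equivalent to Eq. (7) with a remainder $\mathcal R(u,U_\perp)$, coupled to

$$
\partial_TU_\perp=\big[\gamma^{-1}(H_d+i\mu)+i\partial_Z^2\big]U_\perp-(R+i\alpha)Q|U|^2U. \tag{D1}
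$$

The remainder is a real polynomial map with uniformly bounded coefficients. At $U_\perp=0$ its coefficients tend to zero. This follows from Eq. (4), from the vanishing overlap of $\psi_1$ and $\psi_2$, and from the projection formula $1-Q=\sum_\pm\psi_\pm\int\psi_\pm(\cdot)\,dx/\int\psi_\pm^2dx$.

On a Fourier mode in $Z$, the term $i\partial_Z^2$ only shifts the spectral parameter along the imaginary axis. Lemma 1 therefore gives

$$
\Big\|\big[\gamma^{-1}(H_d+i\mu)+i\partial_Z^2-\lambda\big]^{-1}Q\Big\|_{X^k\to X^k}\leq C\gamma,\qquad \operatorname{Re}\lambda\geq-\eta/\gamma. \tag{D2}
$$

*Existence.* Seek $U\propto e^{-i\omega_1T}$ in the symmetry class of Eq. (14), which all the equations preserve. By Eq. (D2), the contraction principle solves the stationary form of Eq. (D1) for $U_\perp(u,\omega_1)\in X^4$. This function and its first derivatives are $O(\gamma)$.

The remaining equation for $(u,\omega_1)$, viewed as a map from $H^6\times\mathbb R$ to $H^4$, is a $C^1$-small perturbation of the stationary Eq. (7). The symmetry class excludes the translation mode, so the kernel of $\mathcal L_2$ is spanned by $iu$ and is algebraically simple. The derivative with respect to $\omega_1$ is also $iu$. After the global phase is fixed, the linearization is therefore invertible.

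The inverse function theorem gives an exact solution $U\in X^4$, with $u$ within $o(1)$ of the solution in Proposition 2 and $U_\perp=O(\gamma)$. For large $d_0$, this proves Eqs. (14) and (15).

*Linear stability.* On the complexification of $X^2$, with no symmetry imposed, the linearization in the rotating frame is

$$
\mathcal L=\begin{pmatrix}\mathcal L_2+o(1)&O(1)\\O(1)&\mathcal L_\perp\end{pmatrix}.
$$

The order symbols denote bounded operators. Equation (D2) and its conjugate give $(\mathcal L_\perp-\lambda)^{-1}=O(\gamma)$, uniformly on $\operatorname{Re}\lambda\geq-\eta_1$. The Schur complement of $\mathcal L-\lambda$ is thus $\mathcal L_2-\lambda+o(1)$.

By Proposition 2, the resolvent of $\mathcal L$ is bounded on this half-plane outside the disc $|\lambda|<\eta_1/2$. On the boundary of the disc it differs by $o(1)$ from $(\mathcal L_2-\lambda)^{-1}\oplus0$. The spectral projection $\Pi$ of the disc therefore has rank two. Its range is spanned by the exact zero modes $iU$ and $\partial_ZU$.

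The Gearhart–Prüss theorem [14] states that a strongly continuous semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is uniformly bounded in the right half-plane. Applied on the range of $1-\Pi$, it shows that $e^{T\mathcal L}(1-\Pi)$ decays exponentially.

*Nonlinear stability.* Choose $T_0$ with $\|e^{T_0\mathcal L}(1-\Pi)\|\leq1/4$. The time-$T_0$ map $S$ of the nonlinear equation is smooth near $U$ in $X^2$, so

$$
S(U+\delta U)=U+\Pi\,\delta U+e^{T_0\mathcal L}(1-\Pi)\,\delta U+O(\|\delta U\|^2).
$$

Because $U\in X^4$, its orbit under translations and phase rotations is a $C^2$ surface in $X^2$. There is hence such a transformation $g$, with parameters $O(\|\delta U\|)$, for which $U+\Pi\,\delta U=gU+O(\|\delta U\|^2)$. These transformations are isometries and commute with $S$. For small $\delta U$,

$$
\|g^{-1}S(U+\delta U)-U\|\leq\tfrac12\|\delta U\|.
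$$

On iteration, the distance to the orbit decays geometrically and the successive shifts are summable. Local well-posedness controls the intermediate times. This gives global existence and exponential convergence to a fixed point of the orbit.

*Propagation.* Equation (1) is invariant under

$$
\Psi(x,y,t)\mapsto e^{i(vy/2-v^2t/4)}\Psi(x,y-vt,t).
$$

This map takes functions multiplied by $(-1)^N$ around the ring to periodic functions exactly when $v=2\pi n/L$ with $n\equiv N\pmod2$. For each such $v$, the map and its inverse are bounded in the norm of $X$, uniformly in time. It turns the stable state just constructed into Eq. (13) and completes the proof of the theorem. ∎

## REFERENCES

[1] M. Wouters and I. Carusotto, Phys. Rev. Lett. **99**, 140402 (2007).

[2] J. Keeling and N. G. Berloff, Phys. Rev. Lett. **100**, 250401 (2008).

[3] L. A. Smirnov, D. A. Smirnova, E. A. Ostrovskaya, and Yu. S. Kivshar, Phys. Rev. B **89**, 235310 (2014).

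[4] H. Sigurdsson, T. C. H. Liew, and I. A. Shelykh, *Parity solitons in nonresonantly driven-dissipative condensate channels*, arXiv:1704.04703.

[5] E. Z. Tan, H. Sigurdsson, and T. C. H. Liew, *Parity bifurcations in trapped multistable phase locked exciton-polariton condensates*, arXiv:1712.02559.

[6] V. M. Kaurov and A. B. Kuklov, Phys. Rev. A **71**, 011601(R) (2005).

[7] D. Caputo *et al.*, Nat. Photonics **13**, 488 (2019); arXiv:1812.01902.

[8] A. Muñoz Mateo, Y. G. Rubo, and L. A. Toikka, *Long Josephson junctions with exciton-polariton condensates*, arXiv:1912.13105.

[9] I. Chestnov *et al.*, *Dissipative Josephson vortices in annular polariton fluids*, arXiv:2107.11182.

[10] P. Gravejat and S. Parmeshwar, *Solitonic travelling waves for the Gross-Pitaevskii equation in a strip*, arXiv:2612.07776.

[11] H. Ohadi *et al.*, Phys. Rev. X **6**, 031032 (2016).

[12] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).

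[13] A. Doelman, B. Sandstede, A. Scheel, and G. Schneider, *The dynamics of modulated wave trains*, Mem. Amer. Math. Soc. **199**, no. 934 (2009).

[14] L. Gearhart, Trans. Amer. Math. Soc. **236**, 385 (1978); J. Prüss, Trans. Amer. Math. Soc. **284**, 847 (1984).
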